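\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\phi}{\varphi}

\title{From Parity to Absolute Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary sequence is absolutely undecidable if every partial algorithm that makes no mistakes about its bits halts only on a set of density~$0$. Bienvenu, Day and H\"olzl showed, by list decoding, that one truth-table functional turns every non-computable sequence into an absolutely undecidable sequence of the same truth-table degree. We give a shorter and more elementary proof. We encode $A$ by listing the parities of all finite sets of its bits. A pigeonhole argument shows that, given the code on a set of positive upper density, every bit of it is the sum of two known bits and one of finitely many constants. We also shorten the forcing proof that the theorem is tight.
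\end{abstract}

\section{Introduction}

Suppose that no algorithm computes the sequence $A\in\cs$. How many of its bits can an algorithm still produce, if it may stay silent but may never be wrong? Say that $A$ \emph{extends} a partial function $\phi$ if $\phi(n)=A(n)$ whenever $\phi(n)$ is defined. We are then asking how large the domain of such a $\phi$ can be when $\phi$ is partial computable.

At one extreme are the \emph{bi-immune} sequences, for which the domain is always finite. This behavior cannot be coded into an arbitrary non-zero degree.

\begin{theorem}[Jockusch \cite{Jockusch}]
Some non-computable sequence is not Turing equivalent to any bi-immune sequence.
\end{theorem}

One may ask for less, and require only that the domain be sparse.

\begin{definition}
For $D\subseteq\N$, let $\kappa_D(N)$ be the number of elements of $D$ below $N$. The \emph{upper density} of $D$ is $\rho(D)=\limsup_{N\to\infty}\kappa_D(N)/N$.
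\end{definition}

\begin{definition}[Myasnikov--Rybalov \cite{MR}]
A sequence is \emph{absolutely undecidable} if $\rho(\dom(\phi))=0$ for every partial computable $\phi$ that it extends.
\end{definition}

Work on generic computability led Downey, Jockusch and Schupp~\cite{DJS} to the following problem.

\begin{question}\label{q}
Is every non-computable sequence Turing equivalent to an absolutely undecidable one?
\end{question}

Bienvenu, Day and H\"olzl~\cite{BDH} proved that the answer is yes, even for truth-table equivalence and with a uniform coding. The accounts in \cite[Section~8]{DJS} and in the survey~\cite{JS} refer to their argument, and we know of no other.

Our purpose is to give a simpler proof of their theorem. Section~\ref{sec:coding} states it and explains where the two proofs differ. The proof itself, which uses no outside result, is in Section~\ref{sec:proof}. Section~\ref{sec:tight} is an independent supplement. It gives a short proof of the companion result of~\cite{BDH}, that density~$0$ cannot be improved to any computable rate of decay.

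\section{Linear codes and absolute undecidability}\label{sec:coding}

The answer to Question~\ref{q} takes the following form.

\begin{theorem}[Bienvenu--Day--H\"olzl {\cite{BDH}}]\label{thm:main}
There is a tt-functional $\Phi$ such that, whenever $A\in\cs$ is non-computable, $\Phi^A$ is absolutely undecidable and $\Phi^A\equiv_{tt}A$.
\end{theorem}

In~\cite{BDH}, each prefix $A\uh k$ is replaced by its Walsh--Hadamard codeword, the list of the $2^k$ parities of subsets of its bits, and these blocks are concatenated. Decoding from a c.e.\ set of positive upper density then takes four steps. A density lemma shows that a fixed fraction of infinitely many blocks is known. A computable sequence of such blocks is extracted. A dimension count in the dual space gives, for each of them, a list of boundedly many candidates for the prefix. Finally, the lists define a finite $\Pi^0_1$ class containing $A$, and members of such classes are computable.

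We keep their idea of using the Walsh--Hadamard code, but we nest the codewords instead of concatenating them. With the parities in binary order, the codeword of $A\uh k$ is a prefix of the codeword of $A\uh(k+1)$. The union of the codewords is an infinite sequence that is \emph{additive as a function of the position}. Known bits anywhere in the sequence can therefore be added to give new bits, and none of the four steps is needed.

The decoder combines two familiar ideas. Recovering a value of an additive function from its values at other points is the self-correction of Blum, Luby and Rubinfeld~\cite{BLR}. Taking a maximal family of disjoint translates is the covering argument of Ruzsa~\cite{Ruzsa}; it is also a standard way to see that a set of integers of positive density has a difference set with bounded gaps (for this fact see~\cite{Furstenberg}). Our contribution is the observation that, for the nested code, these ideas prove Theorem~\ref{thm:main} directly.

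\section{The parity code of a non-computable sequence is absolutely undecidable}\label{sec:proof}

Write $n_i$ for the $i$-th binary digit of $n$, so that $n=\sum_i n_i2^i$. Let $x\oplus y$ be the result of adding $x$ and $y$ in binary without carries, that is, $(x\oplus y)_i=x_i+y_i \bmod 2$. This operation makes $\N$ an abelian group, and $x\oplus y\le x+y$. We write $t\oplus D$ for $\{t\oplus x\mid x\in D\}$. The \emph{parity code} of $A$ is the sequence $\Phi^A$ given by
\begin{equation}\label{eq:code}
\Phi^A(n)=\sum_i n_i\,A(i) \bmod 2 .
\end{equation}

Here is an example. If $A$ begins with the bits $a,b,c$, its code begins
\[
0,\quad a,\quad b,\quad a+b,\quad c,\quad a+c,\quad b+c,\quad a+b+c .
\]
Suppose we know the code on the set $D$ of numbers with an even number of binary digits equal to~$1$. This does not determine $A$, since the complement of $A$ gives the same values. One extra bit is enough, however: for $n\notin D$ we have $n\oplus1\in D$ and $\Phi^A(n)=\Phi^A(n\oplus1)+a \bmod 2$. The next proposition will show that finitely many extra bits always suffice.

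\begin{proposition}\label{prop:cover}
If $\rho(D)>0$, there is a finite set $F\subseteq\N$ such that for every $n$ the equation $n\oplus x=t\oplus y$ has a solution with $t\in F$ and $x,y\in D$.
\end{proposition}

\begin{proof}
Consider the non-empty finite sets $F$ for which the translates $t\oplus D$, $t\in F$, are pairwise disjoint; $\{0\}$ is one. For such an $F$, the numbers $t\oplus x$ with $t\in F$, $x\in D$ and $x<N$ are all distinct and smaller than $N+\max F$. Hence
\begin{equation}\label{eq:count}
|F|\cdot\kappa_D(N)\le N+\max F .
\end{equation}
Dividing by $N$ and taking the $\limsup$ gives $|F|\le1/\rho(D)$, so we may choose $F$ of largest size. Then every translate $n\oplus D$ meets $t\oplus D$ for some $t\in F$, since otherwise $n$ would be a new element that could be added to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation~\eqref{eq:code} defines a tt-functional. Let $B=\Phi^A$. Since $A(i)=B(2^i)$, we have $B\equiv_{tt}A$. Also, by~\eqref{eq:code},
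\[
B(x\oplus y)\equiv B(x)+B(y)\pmod 2\qquad\text{for all }x,y .
\]
Suppose that $B$ extends a partial computable $\phi$ whose domain $D$ has positive upper density, and take $F$ from Proposition~\ref{prop:cover}. Given $n$, enumerate $D$ until $t\in F$ and $x,y\in D$ are found with $n\oplus x=t\oplus y$. Then
\[
B(n)\equiv B(t)+\phi(x)+\phi(y)\pmod 2 .
\]
The finite set $F$ and the bits $B(t)$, $t\in F$, can be written into the program. So $B$ is computable, and hence so is $A$.
\end{proof}

The only non-uniform data in this decoder are at most $1/\rho(D)$ positions and the bits of $B$ at those positions. It is shown in \cite[Section~3]{BDH} that no tt-coding admits a fully uniform decoder.

The proof also gives a stronger conclusion at no extra cost. Since $|(t\oplus x)-x|\le t$, the count~\eqref{eq:count} works on every finite interval $I$, in the form $|F|\cdot|D\cap I|\le|I|+2\max F$. Proposition~\ref{prop:cover} therefore holds whenever $D$ has positive \emph{upper Banach density}, that is, whenever $D$ fills a fixed positive fraction of some arbitrarily long intervals. Thus, for non-computable $A$, every partial computable function that $\Phi^A$ extends has a domain of upper Banach density~$0$.

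\section{Beyond absolute undecidability}\label{sec:tight}

Theorem~\ref{thm:main} gives $\kappa_{\dom(\phi)}\in o(n)$. The next theorem says that no smaller computable bound is available in every non-zero degree.

\begin{theorem}[Bienvenu--Day--H\"olzl {\cite{BDH}}]\label{thm:tight}
There is a non-computable $X$ with the following property. If $Y\le_T X$ and $h\colon\N\to\R^{>0}$ is a computable function in $o(n)$, then $Y$ extends a partial computable $\phi$ with $\kappa_{\dom(\phi)}\notin o(h)$.
\end{theorem}

We use the tree construction of~\cite{BDH}, which is modeled on~\cite{Jockusch}. To keep the construction going, one needs finitely many paths whose images agree on a large set. In~\cite{BDH} these come from two lemmas, according to whether a certain condition~$\star$ holds. We obtain them by coloring paths with an ultrafilter, and we also omit the passage through computably dominated degrees. Unlike~\cite{BDH}, we do not track the complexity of $X$.

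A \emph{tree} is a non-empty subset of $2^{<\omega}$ closed under prefixes, and $[T]$ is the set of infinite paths of $T$. A node $\xi$ \emph{splits} if $\xi0,\xi1\in T$, and $T$ is \emph{perfect} if every node extends to one that splits. For $\sigma\in T$, let $T_\sigma$ be the tree of nodes of $T$ comparable with $\sigma$. Turing functionals take values in $\{0,1\}$.

\begin{lemma}\label{lem:refine}
Let $T$ be a computable perfect tree, $\Psi$ a Turing functional, and $h$ as in Theorem~\ref{thm:tight}. There is a computable perfect tree $S\subseteq T$ for which one of the following holds.
\begin{enumerate}
\item[(i)] $\Psi^X$ is total for no $X\in[S]$.
\item[(ii)] There are a bit $b$ and a c.e.\ set $W$ with $\kappa_W\notin o(h)$ such that $\Psi^X(x)=b$ for all $X\in[S]$ and $x\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some $\sigma\in T$ lies on no path $X\in[T]$ with $\Psi^X$ total, then $S=T_\sigma$ satisfies~(i). Assume that there is no such node.

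The complements of the sets of density~$0$ form a proper filter on $\N$. Extend it to an ultrafilter $\mathcal U$; every member of $\mathcal U$ has positive upper density. Give each $X\in[T]$ with $\Psi^X$ total the unique color $c\in\{0,1\}$ such that $\{x\mid\Psi^X(x)=c\}\in\mathcal U$. If every node of $T$ lies on a path of color~$0$, let $b=0$ and let $\sigma$ be the empty string $\lambda$. Otherwise let $b=1$ and let $\sigma\in T$ lie on no path of color~$0$. In either case, every node of $T$ extending $\sigma$ lies on a path of color~$b$.

We define a computable $f\colon2^{<\omega}\to T$, starting from $f(\lambda)=\sigma$. Given $f$ on the strings $\tau$ of length $s$, search for a number $m>s$, a set $W_s\subseteq\{0,\dots,m-1\}$ with $|W_s|>h(m)$, and splitting nodes $\xi_\tau\succeq f(\tau)$ of $T$ such that $\Psi^{\xi_\tau}(x)=b$ for all these $\tau$ and all $x\in W_s$. These conditions are c.e. Put $f(\tau0)=\xi_\tau0$ and $f(\tau1)=\xi_\tau1$.

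To see that the search ends, choose a path $X_\tau$ of color $b$ through each $f(\tau)$. The set $E=\bigcap_\tau\{x\mid\Psi^{X_\tau}(x)=b\}$ is in $\mathcal U$, so $\rho(E)>0$. As $h\in o(n)$, some $m>s$ has $\kappa_E(m)>h(m)$. We may take $W_s=E\cap\{0,\dots,m-1\}$, and let $\xi_\tau$ be a splitting node extending a long enough prefix of $X_\tau$.

Let $S$ be the set of prefixes of values of $f$, and let $W=\bigcup_sW_s$. The tree $S$ is perfect. It is computable because $\eta\in S$ exactly when $\eta\preceq f(\tau)$ for some $\tau$ of length $|\eta|$. For each $s$, every $X\in[S]$ extends some $\xi_\tau$ with $|\tau|=s$, so $\Psi^X$ equals $b$ on $W_s$. Finally, $W$ is c.e.\ and $\kappa_W(m)>h(m)$ for infinitely many $m$. Thus (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
There are countably many pairs $(\Psi,h)$ and countably many computable sequences $C$. Starting from $2^{<\omega}$, build a decreasing sequence of computable perfect trees in which each of them is treated once. For $(\Psi,h)$, apply Lemma~\ref{lem:refine}. For $C$, pass from the current tree $T$ to $T_\sigma$, where $\sigma\in T$ is not a prefix of $C$. By compactness the trees have a common path $X$, which is non-computable. If $Y=\Psi^X$ is total, then (ii) held when $(\Psi,h)$ was treated. The function with domain $W$ and constant value $b$ is the required $\phi$.
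\end{proof}

\end{document}
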